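\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Affine diffusions on symmetric cones below the drift threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An affine diffusion on an irreducible symmetric cone of rank $r$ and Peirce invariant $d$ exists if and only if its constant drift and its diffusion coefficient satisfy $b\succeq d(r-1)\alpha$. We show that the affine transform formula keeps a probabilistic meaning far below this threshold. For an arbitrary admissible linear drift, it defines a joint law for any $k$ linear functionals of the process as soon as $b\succeq\delta_k\alpha$, where $\delta_k$ does not depend on the cone. For $k\le3$ we obtain the optimal value $\delta_k=k-1$. For general $k$ we obtain the optimal order, which is linear. As a consequence, low-dimensional projections are realized by genuine diffusions even when the affine process does not exist.
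\end{abstract}

\subjclass[2020]{Primary 60J25; Secondary 60E10, 17C20}
\keywords{affine processes, symmetric cones, Wishart processes, operator convexity}
\maketitle
\tableofcontents

\section{Introduction}

Affine diffusions on positive semidefinite matrices, and more generally on symmetric cones, are standard models for stochastic covariance, because their Laplace transforms can be computed from Riccati equations. Their existence theory is complete. Building on \cite{bru} and \cite{cfmt}, Cuchiero, Keller-Ressel, Mayerhofer and Teichmann \cite{ckmt} proved that such a process exists precisely when
\begin{equation}\label{eq:drift}
b\succeq d(r-1)\alpha .
\end{equation}
For Wishart distributions with a prescribed starting point, the corresponding restrictions are studied in \cite{gmm,may}.

Condition \eqref{eq:drift} becomes more severe as the cone grows. On $r\times r$ matrices it forces the diffusion coefficient to be smaller than the drift by the factor $r-1$. The Riccati equations, on the other hand, make sense for every $b$, and a model is usually observed through only a few functionals, such as the covariance entries of two assets. One is led to ask when the transform formula defines a probability law for these functionals.

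The closest earlier work concerns the time-one law started at zero, with vanishing linear drift. Its transform is a power of the determinant, and restricting it to a subspace gives a power of a hyperbolic polynomial. Scott and Sokal \cite{ss} asked whether every such polynomial has a negative power that is a Laplace transform; see also \cite{msuz,kms}. Wei \cite{wei} recently proved that in $n$ variables every exponent beyond $4096n^2$ has this property. In two variables, related positivity theorems are due to Stahl \cite{stahl} and Hein\"avaara \cite{hei}. These results do not cover affine diffusions with a general linear drift, whose Riccati equations have no closed solution and whose transforms are not powers of polynomials.

The results of the present article are the following.
\begin{itemize}
\item For $k$ functionals, observed at any finite set of times, \eqref{eq:drift} can be replaced by $b\succeq C_0k\,\alpha$ with an absolute constant $C_0$. This holds for every irreducible symmetric cone, starting point and linear drift, and the order $k$ is optimal.
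\item For $k\le3$ the exact condition is $b\succeq(k-1)\alpha$.
\item Under the condition for $k+1$ functionals, the laws of a $k$-dimensional projection are the time marginals of a diffusion on $\R^k$.
\item These statements follow from an existence theorem on arbitrary convex sets, whose hypothesis involves only restrictions to lines.
\end{itemize}
We have not determined the exact threshold for $k\ge4$, and the constant $C_0$ given by our proof is large. Jumps are not treated.

Several tools are borrowed. Operator convexity along lines was used to prove self-concordance by Fawzi and Saunderson \cite{fs}. Expanding around the saddle point is classical, and Wei's theorem comes with a Gaussian approximation of the density. In our range of parameters the inversion integral can be exponentially smaller than its Gaussian approximation. We control it by a holomorphic version of the contraction property of Hamiltonian Monte Carlo \cite{ms}, in the spirit of Parisi's complex Langevin method \cite{parisi}. The low-dimensional argument uses envelopes of families of lines, known as hedgehogs, and their index formula \cite{mm}.

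Section~\ref{sec:main} contains the definitions and the main results. Section~\ref{sec:order} develops the relevant class of functions, and Section~\ref{sec:riccati} connects it with the Riccati equations. Existence is proved in Section~\ref{sec:high} for arbitrary dimension and in Section~\ref{sec:low} for dimensions two and three. Section~\ref{sec:last} treats necessity and the construction of diffusions.

\section{Definition and Main Results}\label{sec:main}

Let $V$ be a simple Euclidean Jordan algebra with identity $e$, scalar product $\ip xy=\operatorname{tr}(x\circ y)$, quadratic representation $P$ and closed cone of squares $K$; see \cite{fk}. We write $x\succeq y$ if $x-y\in K$. The Laplace transform of a measure $\mu$ is $z\mapsto\int e^{-\ip zy}\mu(dy)$.

\begin{definition}[Diffusion parameter set]
A \emph{diffusion parameter set} $(\alpha,b,B)$ consists of $\alpha,b\in K$ and a linear map $B$ with $e^{tB}K\subset K$ for all $t\ge0$. Its Riccati equations are
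\begin{equation}\label{eq:riccati}
\partial_t\phi=\ip b\psi,\qquad \partial_t\psi=R(\psi):=-2P(\psi)\alpha+B^\top\psi,
\end{equation}
with $\phi(0,u)=0$ and $\psi(0,u)=u$.
\end{definition}

These are the admissibility conditions of \cite{ckmt} for diffusions, with \eqref{eq:drift} omitted. On a bounded time interval, $\phi$ and $\psi$ exist and are analytic for $u$ near $0$.

\begin{definition}[Observation]\label{def:obs}
A \emph{$k$-dimensional observation} consists of a starting point $x\in K$, times $0=t_0<t_1<\dots<t_n$, and maps
\[
h_j(z)=\pi_j^\top z-\Gamma_j(z),\qquad z\in\R^k,\quad 1\le j\le n,
\]
where $\pi_j:V\to\R^k$ is linear and $\Gamma_j$ is a $K$-valued quadratic form. With $h_0=0$, define for small $z$
\begin{gather*}
w_n=h_n,\qquad w_{j-1}=h_{j-1}+\psi(t_j-t_{j-1},w_j),\\
S=-\sum_{j=1}^n\phi(t_j-t_{j-1},w_j)-\ip{w_0}x .
\end{gather*}
The observation is \emph{realizable} if $e^{S}$ coincides near $0$ with the Laplace transform of a probability measure on $\R^k$.
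\end{definition}

If the affine process $X$ exists, then $e^{S(z)}=\mathbb E_x\exp(-\sum_j\ip{h_j(z)}{X_{t_j}})$. This is the transform of $\sum_j\pi_jX_{t_j}$ plus a centered, conditionally Gaussian vector whose covariance is linear in the $X_{t_j}$. Log-returns in a discretely sampled stochastic covariance model are of this form.

Let $C_0$ be the absolute constant of Proposition~\ref{prop:high}, and put
\[
\delta_k=k-1\quad(k\le3),\qquad\delta_k=C_0k\quad(k\ge4).
\]

\begin{theorem}\label{th:main}
Let $(\alpha,b,B)$ be a diffusion parameter set on an irreducible symmetric cone. If
\[
b\succeq\delta_k\alpha,
\]
then every $k$-dimensional observation is realizable.

Conversely, for every $k$ and $0\le\delta<k-1$ there is a diffusion parameter set with $b=\delta\alpha$ that has a $k$-dimensional observation which is not realizable.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{th:order}, Proposition~\ref{prop:split} and the continuity theorem for Laplace transforms. The second is Proposition~\ref{prop:nec}.
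\end{proof}

\begin{theorem}\label{th:mimic}
Suppose that $b\succeq\delta_{k+1}\alpha$. Let $x\in K$, $T>0$, and let $\pi:V\to\R^k$ be linear. Then there is a measurable map $M:[0,T]\times\R^k\to K$ such that the equation
\[
dY_t=\pi\big(b+BM(t,Y_t)\big)\,dt+\sqrt{a(t,Y_t)}\,dW_t,\qquad Y_0=\pi x,
\]
where $\ip z{az}=4\ip{P(\pi^\top z)\alpha}{M}$, has a weak solution satisfying
\[
\mathbb E\,e^{-\ip z{Y_t}}=e^{-\phi(t,\pi^\top z)-\ip{\psi(t,\pi^\top z)}x}
\]
for $t\le T$ and $z$ near $0$.
\end{theorem}

This is proved in Section~\ref{sec:mimic}.

\subsection{Functions of Order $N$}

Let $C\subset\R^k$ be open and convex, and let $T_C=C+i\R^k$. For $u\in C$ and $v\in\R^k$, the \emph{chord} is the interval $\{t:u+tv\in C\}$. We denote by
\[
\Lambda(u,v)=[\lambda_-,\lambda_+]=\{0\}\cup\{-1/t:u+tv\notin C\}
\]
the compact interval associated with its complement.

\begin{definition}[Order]\label{def:order}
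Let $N\ge0$. A holomorphic function $S$ on $T_C$, real on $C$, is \emph{of order $N$ on $C$} if the following holds. For all $u\in C$ and $v\in\R^k$ there is a finite measure $\nu$ on $\Lambda(u,v)$ with $\nu(d\lambda)\ge N|\lambda|\,d\lambda$ on $\Lambda(u,v)$, such that on the chord
\begin{equation}\label{eq:rep}
S(u+tv)=S(u)+t\,\partial_vS(u)+\int\frac{t^2}{1+\lambda t}\,\nu(d\lambda).
\end{equation}
\end{definition}

The measure $|\lambda|\,d\lambda$ on the interval between $0$ and $\lambda_0$ represents $-\log(1+\lambda_0t)$. Order $N$ thus means that each finite end of each chord carries a gamma factor of shape $N$.

\begin{theorem}\label{th:order}
If $S$ is of order $\delta_k/2$ on $C\subset\R^k$, then $e^S$ is on $C$ the Laplace transform of a positive measure.
\end{theorem}

\begin{proof}
The case $k=1$ is Lemma~\ref{lem:one}. For $k\ge2$, combine Lemma~\ref{lem:reduce} with Proposition~\ref{prop:low} or Proposition~\ref{prop:high}.
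\end{proof}

\subsection{Discussion of the Conditions}

\subsubsection{Comparison with the drift condition}
For three functionals the factor $d(r-1)$ is replaced by $2$. This factor equals $r-1$ for real $r\times r$ matrices, $n-2$ for the Lorentz cone in $\R^n$, and $16$ for the exceptional cone. For one functional no condition beyond $b\in K$ remains.

\subsubsection{The role of $M$}
When $X$ exists, $M(t,y)=\mathbb E[X_t\mid\pi X_t=y]$, and $Y$ is the Markovian projection of Gy\"ongy \cite{gy}. Theorem~\ref{th:mimic} says that this projection survives the disappearance of $X$.

\section{Cumulant Functions on Convex Sets}\label{sec:order}

We use L\"owner's theory in the following form; see \cite[Chapter V]{bhatia}. For an analytic function $f$ on an open interval containing $0$, three properties are equivalent:
\begin{enumerate}
\item[(i)] $f$ has a representation \eqref{eq:rep} with $\nu\ge0$;
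\item[(ii)] $f$ is operator convex;
\item[(iii)] $(f(t)-f(0))/t$ continues to the upper half-plane with nonnegative imaginary part.
\end{enumerate}
If $\rho$ is positive and operator concave, then $-\log\rho$ and $1/\rho$ are operator convex.

Adding a function of order $0$ preserves order $N$. So does restriction to an affine subspace. Order $0$ is also preserved by restriction to a smaller convex set.

\subsection{Basic Estimates}

Write $\|v\|_u^2=\partial_v^2S(u)=2\nu(\R)$. By analytic continuation of \eqref{eq:rep},
\begin{equation}\label{eq:imag}
S(u+iv)-S(u)=i\,\partial_vS(u)-\int\frac{\nu(d\lambda)}{1+i\lambda}.
\end{equation}
In particular $\Re S(u+iv)\le S(u)$.

\begin{lemma}\label{lem:est}
Let $S$ be of order $N>0$. Then $S\to\infty$ at $\partial C$, and $u+v\in C$ whenever $\|v\|_u<\sqrt N$. Moreover,
\begin{align}
|\partial_v^lS(u)|/l!&\le\tfrac12N^{-(l-2)/2}\|v\|_u^l,\qquad l\ge2,\label{eq:taylor}\\
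\Re S(u+iv)-S(u)&\le-\tfrac N2\log\big(1+\|v\|_u^2/N\big).\label{eq:tail}
\end{align}
\end{lemma}

\begin{proof}
The convex function $S$ blows up at least logarithmically at each finite end of a chord, and hence at $\partial C$.

Put $m=\lambda_+^2+\lambda_-^2$. Then $Nm\le\|v\|_u^2$, which gives the second assertion and \eqref{eq:taylor}. Splitting $N|\lambda|\,d\lambda$ off $\nu$, we get
\[
\int\frac{\nu(d\lambda)}{1+\lambda^2}\ge\frac N2\log(1+m)+\frac{\|v\|_u^2-Nm}{2(1+m)} .
\]
Concavity of the logarithm now gives \eqref{eq:tail}.
\end{proof}

\subsection{Shrinking the Domain}

The next lemma is the mechanism by which the constant drift produces order.

\begin{lemma}\label{lem:shrink}
Let $S$ be of order $N$ and $-\rho$ of order $0$ on $C$. Suppose that $C'=\{u\in C:\rho(u)>0\}$ is not empty. Then $S-N\log\rho$ is of order $N$ on $C'$, and $1/\rho$ is of order $0$ on $C'$.
\end{lemma}

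\begin{proof}
Since $\Re\rho(u+iv)\ge\rho(u)$, both $\log\rho$ and $1/\rho$ are holomorphic on $T_{C'}$. By L\"owner's theory, $-\log\rho$ and $1/\rho$ are of order $0$ on $C'$.

Fix $u\in C'$ and $v$. Let $I'\subset I$ be the chords of $C'$ and $C$, and let $\Lambda\subset\Lambda'$ be the intervals belonging to $C$ and $C'$. Let $\nu'$ be the measure representing $f(t)=-\log\rho(u+tv)$. By continuation, $e^{-f}=\rho$ on the upper half-plane.

At a point $t\in I\setminus\overline{I'}$, concavity gives $\rho(u+tv)<0$. Hence $f$ continues analytically across $t$, and its imaginary part there is an odd multiple of $\pi$. By Stieltjes inversion, $\nu'$ has near $\lambda=-1/t$ the density
\[
|\lambda|\,|\Im f(-1/\lambda)|/\pi\ge|\lambda| .
\]
Up to endpoints, these $\lambda$ fill $\Lambda'\setminus\Lambda$. Therefore $\nu+N\nu'\ge N|\lambda|\,d\lambda$ on all of $\Lambda'$.
\end{proof}

\subsection{Regular Functions}

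Let $S_0$ be of order $N>0$, let $\epsilon>0$ be small and $x\in\R^k$. Writing $z\cdot z=\sum z_j^2$, set
\begin{equation}\label{eq:reg}
\begin{aligned}
\rho&=1-\epsilon\,(S_0+\epsilon\,z\cdot z),\\
S&=S_0+\epsilon\,z\cdot z-N\log\rho+\epsilon/\rho+\ip xz .
\end{aligned}
\end{equation}
By Lemma~\ref{lem:shrink}, $S$ is of order $N$ on $C=\{\rho>0\}$. We call such a function \emph{regular} and write $G=e^S$. The set $C$ is bounded, and $\rho$ is analytic and uniformly concave near $\overline C$. Also
\begin{equation}\label{eq:gauss}
|G(u+iv)|\le G(u)e^{-\epsilon|v|^2}.
\end{equation}
Hence
\[
Z(S)=\int_{\R^k}G(u+i\xi)\,d\xi
\]
is real and, by Cauchy's theorem, independent of $u\in C$.

\begin{lemma}\label{lem:reduce}
Suppose that $Z(S)\ge0$ for all regular $S$ of order $N$ on subsets of $\R^k$. Then the exponential of every function of order $N$ on a subset of $\R^k$ is a Laplace transform of a positive measure.
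\end{lemma}

\begin{proof}
As a function of the vector $x$ in \eqref{eq:reg}, $(2\pi)^{-k}Z(S)$ is the inverse Laplace transform of the function $G$ with $x=0$. If it is nonnegative, then $G$ is the transform of a positive measure. As $\epsilon\to0$, the domains exhaust that of $S_0$ and $G\to e^{S_0}$. The continuity theorem applies.
\end{proof}

Near the boundary, a regular function is close to Gaussian. In the next lemma, $c$ and $c'$ denote positive constants depending only on $S$.

\begin{lemma}\label{lem:clt}
Let $S$ be regular. Let $\Pi$ be an affine subspace meeting $C$, with direction space $\Pi_0\ne0$, and let $z$ minimize $S$ on $\Pi\cap C$. If $\rho(z)$ is small enough, depending only on $S$, then
\begin{enumerate}
\item[(i)] $\int_{\Pi_0}|\ell(v)|\,G(z+iv)\,dv>0$ for every linear form $\ell\ne0$ on $\Pi_0$;
\item[(ii)] $\int_{\Pi_0}G(z+iv)\,dv\ge1/\rho(z)$.
\end{enumerate}
\end{lemma}

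\begin{proof}
Write $\rho=\rho(z)$. From \eqref{eq:reg} we have $S(z)\ge c/\rho-c'$ and $\|v\|_z^2\le c'\rho^{-3}|v|^2$. Since all terms in \eqref{eq:reg} are convex, we also have
\[
\|v\|_z^2\ge\epsilon\,\partial_v^2(1/\rho)\ge c\big((\partial_v\rho)^2\rho^{-3}+|v|^2\rho^{-2}\big).
\]
At an end $t$ of the chord, Taylor's formula gives $\rho\le|t\,\partial_v\rho|+c't^2|v|^2$. It follows that
\[
\lambda_\pm^2\le c'\big((\partial_v\rho)^2\rho^{-2}+|v|^2\rho^{-1}\big)\le\eta\|v\|_z^2,
\]
where $\eta$ is a constant multiple of $\rho$.

On $\Pi_0$ the linear term in \eqref{eq:imag} vanishes. Use coordinates on $\Pi_0$ that are orthonormal for $\|\cdot\|_z$. Then, as $\rho\to0$, the ratio $G(z+iv)/G(z)$ tends to $e^{-\|v\|_z^2/2}$ locally uniformly.

For $\eta\|v\|_z^2\le1$ its modulus is at most $e^{-\|v\|_z^2/4}$. For $\eta\|v\|_z^2>1$ it is at most $e^{-1/(4\eta)}$, and by \eqref{eq:gauss} also at most $e^{-c\rho^3\|v\|_z^2}$. Taking the geometric mean of these two bounds shows that the second region contributes $O(\rho^{-c'}e^{-c/\rho})$.

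The normalized integrals therefore converge, uniformly in $\Pi$ and in normalized $\ell$, to their Gaussian counterparts. This proves (i). It also bounds the integral in (ii) from below by $c\,e^{c/\rho}\rho^{3k/2}$.
\end{proof}

\subsection{Dimension One}

\begin{lemma}\label{lem:one}
If $S$ is of order $0$ on an interval $I$, then $e^S$ is the Laplace transform of a positive measure.

If $S$ is the restriction to a line of a regular function of order $1$, this measure has a positive, analytic, log-concave density $p$, and $p'(0)/p(0)\in I$.
\end{lemma}

\begin{proof}
We may take the base point in \eqref{eq:rep} to be $0$. For $\lambda\ne0$,
\[
\frac{t^2}{1+\lambda t}=\lambda^{-2}\Big(\frac1{1+\lambda t}-1+\lambda t\Big)
\]
is the exponent of a compensated compound Poisson law with exponential jumps. The value $\lambda=0$ gives a Gaussian law. This proves the first assertion.

In the second case there is a Gaussian factor, so $p$ is positive and analytic. Log-concavity is preserved by convolution, tilting and weak limits. It thus suffices to consider the part $\lambda>0$, the part $\lambda<0$ being symmetric.

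Approximate $\nu-\lambda\,d\lambda$ on $(0,\lambda_+]$ by atomic measures, and compound Poisson laws by compound binomial laws. After tilting by $e^{y/\lambda_+}$, the density is obtained from $F=1_{(0,\infty)}$ by repeated operations
\[
F\mapsto F+\eta J,\qquad J(y)=\int_0^ye^{-aw}F(y-w)\,dw,\qquad a,\eta\ge0 .
\]
We show that these preserve the class of nondecreasing log-concave functions.

Put $s=F'/F\ge0$ and $\theta=J/F$. Since $F(y-w)\le F(y)e^{-s(y)w}$, we have $\theta'=1-(a+s)\theta\ge0$. So $F+\eta J=F(1+\eta\theta)$ is nondecreasing. From $\theta''=-(a+s)\theta'-s'\theta$ we obtain
\[
\big(\log(F+\eta J)\big)''\le s'+\frac{\eta\theta''}{1+\eta\theta}\le\frac{s'}{1+\eta\theta}\le0 .
\]

Finally let $t=p'(0)/p(0)$. The analytic log-concave function $e^{-ty}p(y)$ is not constant and is maximal at $0$, so it has exponential tails. Thus $t$ is an interior point of the domain of convergence of the transform. The interior of this domain is $I$, because $S$ blows up at both ends of $I$.
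\end{proof}

\section{The Riccati Equations}\label{sec:riccati}

We split the Riccati flow into elementary steps and show that each of them preserves the order.

Let $c$ be a primitive idempotent. The equation $\partial_s\psi=-P(\psi)c$ with initial value $w$ is solved by
\begin{equation}\label{eq:rankone}
\psi_s(w)=(w^{-1}+sc)^{-1}=w-\frac{s\,P(w)c}{1+s\ip cw},
\end{equation}
and
\[
\int_0^s\ip c{\psi_\sigma(w)}\,d\sigma=\log(1+s\ip cw).
\]
This is the rank-one case of \cite[Lemma 5.1]{ckmt}. We call a map $w:T_C\to V+iV$ \emph{concave} if $-\ip yw$ is of order $0$ on $C$ for every $y\in K$.

\begin{lemma}\label{lem:bru}
If $w$ is concave on $C$ and $s\geq0$, then $\psi_s(w)$ is concave on $C'=\{u\in C:1+s\ip c{w(u)}>0\}$.
\end{lemma}

\begin{proof}
The denominator in \eqref{eq:rankone} has positive real part on $T_{C'}$, so $\psi_s(w)$ is holomorphic there. Fix $u\in C'$ and $v$, and write $w(u+tv)=w_0+tW(t)$. By L\"owner's theory, $W$ continues to $\Im t>0$ with $\Im W\in-K$. There the denominator does not vanish, since
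\[
\Im\big((1+s\ip c{w_0})/t+s\ip cW\big)<0 .
\]

Put $p_s=\psi_s(w_0)$. The difference $\Delta=\psi_s(w_0+h)-p_s$ satisfies
\[
\partial_s\Delta=-2(p_s\square c)\Delta-P(\Delta)c,
\]
where $p\square c=L(p\circ c)+[L(p),L(c)]$ belongs to the Lie algebra of the automorphism group of $K$. The solution of $\partial_sg=-2(p_s\square c)g$ with $g_0=\mathrm{id}$ therefore consists of automorphisms. Using $P(gx)=gP(x)g^\top$, we obtain the identity of rational functions of $h$
\[
\psi_s(w_0+h)-p_s=g_s\,(h^{-1}+\sigma)^{-1},\qquad\sigma=\int_0^sg_\tau^\top c\,d\tau\in K .
\]
Consequently
\[
\big(\psi_s(w_0+tW)-p_s\big)/t=g_s\,(W^{-1}+t\sigma)^{-1}.
\]

Inversion interchanges the tubes $V\pm i\mathring K$ by \cite[Theorem X.1.1]{fk}. Hence the right side has imaginary part in $-K$ whenever $\Im t>0$ and $\Im W\in-\mathring K$. Replacing $W$ by $W-i\epsilon e$ and letting $\epsilon\to0$ in the left side covers the case $\Im W\in-K$. L\"owner's theory completes the proof.
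\end{proof}

\begin{proposition}\label{prop:split}
Let $b\succeq\delta\alpha$ with $\delta\ge0$. The function $S$ of any observation is, on a neighborhood of $0$, the limit of functions of order $\delta/2$.
\end{proposition}

\begin{proof}
Write $b=\delta\alpha+b_0$ with $b_0\in K$. Write $\alpha=\sum a_ic_i$ with $a_i\ge0$ and primitive idempotents $c_i$. The system $w'=R(w)$, $S'=-\ip bw$ is generated by the sum of the polynomial vector fields
\[
\big(-2a_iP(w)c_i,\,-\delta a_i\ip{c_i}w\big),\qquad(B^\top w,0),\qquad(0,-\ip{b_0}w),
\]
all of which vanish at $w=0$. Lie--Trotter splitting thus converges uniformly for small initial values.

It follows that the function $S$ of Definition~\ref{def:obs} is, on a fixed neighborhood of $0$, a limit of functions produced from $w=0$, $S=0$, $C=\R^k$ by finitely many of the following steps:
\begin{enumerate}
\item[(i)] $w\mapsto w+h_j$ or $w\mapsto e^{\tau B^\top}w$ with $\tau\geq0$;
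\item[(ii)] $S\mapsto S-\ip yw$ with $y\in K$;
\item[(iii)] $S\mapsto S-\frac\delta2\log(1+s\ip cw)$ together with $w\mapsto\psi_s(w)$ and $C\mapsto C'$.
\end{enumerate}
Each step preserves the property that $w$ is concave and $S$ is of order $\delta/2$. For (i) and (ii) this is immediate. For (iii) it follows from Lemmas~\ref{lem:shrink} and~\ref{lem:bru}.
\end{proof}

\section{Existence in Arbitrary Dimension}\label{sec:high}

The following lemma bounds an oscillatory integral from below. The phase $\Im U$ may be of size $\epsilon R^2$, which is unbounded as $k\to\infty$.

\begin{lemma}\label{lem:hmc}
There is an absolute constant $A$ with the following property. Let $R^2\ge Ak$ and $\epsilon=1/100$. Let $U$ be holomorphic on $\{q\in\C^k:|q|<5R\}$, with $U(0)=0$, $\nabla U(0)=0$, $\|\nabla^2U\|\le\epsilon$, and $U(-q)=\overline{U(q)}$ for real $q$. Then, with $D=\{q\in\R^k:|q|\le R\}$,
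\[
(2\pi)^{-k/2}\int_De^{-|q|^2/2+U(q)}\,dq\ge\tfrac12e^{-2\epsilon R^2}-e^{-R^2/4}.
\]
\end{lemma}

\begin{proof}
For $t\in[0,1]$ let
\[
\mu_t(dq)=(2\pi)^{-k/2}e^{-|q|^2/2+tU(q)}\,dq\quad\text{on }D,\qquad Z_t=\mu_t(D).
\]
The number $Z_t$ is real, and $Z_0\ge1/2$ if $A$ is large. We show that $Z_t$ nearly satisfies a linear differential equation with a small coefficient.

\emph{A contraction.} Consider the holomorphic flow of the Hamiltonian
\[
E=\tfrac12(q\cdot q+p\cdot p)-tU(q).
\]
Its position component satisfies
\[
q_s=q\cos s+p\sin s+t\int_0^s\sin(s-\sigma)\nabla U(q_\sigma)\,d\sigma,\qquad0\le s\le\pi/2 .
\]
Let $\Omega=\{q\in\C^k:|q|<2R\}$. For $q\in\Omega$ and $p\in D$ we get $\sup_s|q_s|\le3R/(1-\epsilon)$, so the flow is defined, and $|q_{\pi/2}|<2R$. The map $q\mapsto q_{\pi/2}$ has Lipschitz constant at most $\epsilon/(1-\epsilon)\le1/3$. If moreover $q\in D$, then $|q_s|\le\sqrt2R/(1-\epsilon)$, so $q_s\in\Omega$ for all $s$.

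Therefore
\[
Qf(q)=Z_0^{-1}\int_Df\big(q_{\pi/2}(q,p)\big)\,\mu_0(dp)
\]
maps holomorphic functions on $\Omega$ to holomorphic functions on $\Omega$. It does not increase the supremum, and it divides Lipschitz constants by at least $3$. Hence $Q^nU$ converges uniformly to a constant $c_t$, with
\[
|c_t|\le\sup_\Omega|U|\le2\epsilon R^2 .
\]

\emph{Approximate invariance.} Let $f$ be holomorphic on $\Omega$ with Lipschitz constant $L$, and assume $f(0)=0$. Let $\mathcal X$ be the Hamiltonian vector field. Then $\partial_sf(q_s)=\mathcal X[f(q_s)]$ and $\operatorname{div}(e^{-E}\mathcal X)=0$. The divergence theorem on the real domain $D\times D$ gives
\[
\frac d{ds}\int_{D\times D}f(q_s)\,e^{-E}=\int_{\partial(D\times D)}f(q_s)\,e^{-E}\,\mathcal X\cdot n .
\]
On the boundary, $|f(q_s)|\le2RL$, $|\mathcal X\cdot n|\le2R$ and $|U|\le\epsilon R^2$. Let
\[
\omega=\frac{R^{k-1}e^{-R^2/2}}{2^{k/2-1}\Gamma(k/2)}
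\]
be the density of the $\chi_k$ distribution at $R$. By Stirling's formula, $\omega\le e^{-R^2/3}$ if $A$ is large. Integrating over $s\in[0,\pi/2]$ yields
\[
\Big|\int_D(Qf-f)\,d\mu_t\Big|\le8\pi R^2L\,e^{-R^2/3+\epsilon R^2}.
\]
The left side does not change when a constant is added to $f$, so the assumption $f(0)=0$ can be dropped.

\emph{Conclusion.} Apply this estimate to $f=Q^nU$, for which $L\le3^{-n}\cdot2\epsilon R$, and sum over $n\ge0$. Since $Z_t'=\int U\,d\mu_t$, we obtain for large $A$
\[
|Z_t'-c_tZ_t|\le e^{-R^2/4}.
\]
As long as $Z_t>0$, we thus have $Z_t'\ge-2\epsilon R^2Z_t-e^{-R^2/4}$. This implies
\[
Z_t\ge\tfrac12e^{-2\epsilon R^2}-e^{-R^2/4}.
\]
The right side is positive for large $A$, so the bound persists up to $t=1$.
\end{proof}

\begin{proposition}\label{prop:high}
There is an absolute constant $C_0$ such that $Z(S)>0$ for every regular $S$ of order $N\ge C_0k/2$ on a subset of $\R^k$.
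\end{proposition}

\begin{proof}
Let $u$ be the minimizer of $S$. After an affine change of variables and the addition of a constant, we may assume $u=0$, $S(0)=0$ and $\|v\|_0=|v|$. Write
\[
S(iq)=-\tfrac12q\cdot q+U(q).
\]

By Banach's theorem, a real symmetric multilinear form on a Euclidean space attains its norm on the diagonal. We apply this to the forms in \eqref{eq:taylor} and expand in $\Re q$ and $\Im q$. The Taylor series of $U$ then converges for $\kappa=\sqrt2|q|/\sqrt N<1$, and
\[
\|\nabla^2U(q)\|\le\sum_{l\ge3}\frac{l(l-1)}2\kappa^{l-2}=(1-\kappa)^{-3}-1 .
\]
Put $R^2=Ak$. For $C_0$ large in terms of $A$, Lemma~\ref{lem:hmc} applies. We may also assume $N\ge4R^2$ and $N\ge4k+8$.

By \eqref{eq:tail}, the remaining part of the integral is bounded by
\begin{align*}
(2\pi)^{-k/2}\int_{|\xi|>R}\Big(1+\frac{|\xi|^2}N\Big)^{-N/2}d\xi
&\le\Big(1+\frac{R^2}N\Big)^{-N/4}\Big(\frac N2\Big)^{k/2}\frac{\Gamma(N/4-k/2)}{\Gamma(N/4)}\\
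&\le2^ke^{-R^2/5}.
\end{align*}
Thus
\[
(2\pi)^{-k/2}Z(S)\ge\tfrac12e^{-R^2/50}-e^{-R^2/4}-2^ke^{-R^2/5},
\]
which is positive for all $k\ge1$ once $A$ is large enough.
\end{proof}

\section{Existence in Dimensions Two and Three}\label{sec:low}

We now write the inversion integral in polar coordinates and let the center move with the direction. In the plane, put
\[
e_\theta=(\cos\theta,\sin\theta),\qquad n_\theta=(-\sin\theta,\cos\theta).
\]
The corresponding derivatives are denoted by $\partial_e$ and $\partial_n$. The line with coordinates $(u,\theta)$ consists of the points $un_\theta+ce_\theta$, $c\in\R$. The coordinates $(-u,\theta+\pi)$ describe the same line.

A curve $z(\theta)=u(\theta)n_\theta+c(\theta)e_\theta$ is called an \emph{envelope} if $\dot z$ is parallel to $e_\theta$. This is equivalent to $\dot u=-c$. For an envelope and a fixed point $z_*$ we write
\begin{equation}\label{eq:env}
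\Delta=z-z_*,\qquad z_s=z_*+s\Delta,\qquad\varphi=\ip\Delta{n_\theta}.
\end{equation}
Then $\Delta=-\dot\varphi\,e_\theta+\varphi\,n_\theta$.

\subsection{From Lines to Planes}

\begin{proposition}\label{prop:planes}
Let $S$ be regular of order $1$, and let $\Pi$ be a plane meeting $C$, with Euclidean coordinates $(z_1,z_2)$. Then there is $z_*\in C\cap\Pi$ with
\[
\int_{\R^2}|\xi_2|\,G(z_*+i\xi)\,d\xi\ge0 .
\]
\end{proposition}

\begin{proof}
For $z\in C\cap\Pi$ define the real functions
\[
m_j(z,\theta)=\int_\R(i\tau)^jG(z+i\tau e_\theta)\,d\tau .
\]
Integration by parts and differentiation give
\begin{equation}\label{eq:moments}
\partial_em_j=-jm_{j-1},\qquad\partial_\theta m_j=\partial_nm_{j+1}.
\end{equation}
Hence $m_0$ depends only on the line $(u,\theta)$. At the point $z=un_\theta+ce_\theta$ we have $m_1=m_0\cdot(\gamma-c)$ for a smooth function $\gamma(u,\theta)$.

Furthermore $m_j=2\pi p^{(j)}(0)$, where $p$ is the density with transform $t\mapsto G(z+te_\theta)$. By Lemma~\ref{lem:one}, $m_0>0$, and the point $un_\theta+\gamma e_\theta$ lies in $C$. At this point $m_1=0$, and therefore $m_2\le0$ by log-concavity.

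\emph{Choice of the envelope.} In the coordinates $(u,\theta)$, the second identity in \eqref{eq:moments} for $j=0$ reads $\partial_\theta m_0=\partial_u(m_0\gamma)$. So there is a function $\Phi$ on the strip of lines meeting $C$ with
\[
d\Phi=m_0\,(du+\gamma\,d\theta).
\]
Let $u_*$ be an endpoint of the range of $u$ for fixed $\theta$. On the line $(u,\theta)$ we have $\rho\le c'|u-u_*|$. Lemma~\ref{lem:clt}(ii) thus gives $m_0\ge c/|u-u_*|$ near $u_*$. Consequently $\Phi(\cdot,\theta)$ is an increasing bijection onto $\R$.

Since $m_0(u,\pi)=m_0(-u,0)$, the sum $\Phi(u,\pi)+\Phi(-u,0)$ is constant, and we normalize it to be $0$. The level set $\{\Phi=0\}$ is then a smooth graph $u(\theta)$ with $\dot u=-\gamma$ and $u(\pi)=-u(0)$. So $z=un_\theta+\gamma e_\theta$ is an envelope in $C$, along which $m_1=0$ and $m_2\le0$. Take $z_*=z(0)$ in \eqref{eq:env}. The second coordinate $\Delta_2$ vanishes at $\theta=0$ and at $\theta=\pi$.

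\emph{Moving the center.} Consider
\[
J(s)=\int_0^\pi\big[\sin\theta\;m_2(z_s,\theta)+s\Delta_2\,m_1(z_s,\theta)\big]\,d\theta .
\]
Write $\dot z=a\,e_\theta$, and let a dot denote the total derivative in $\theta$ along $z_s$. By \eqref{eq:moments},
\begin{align*}
\partial_sm_2&=2\dot\varphi\,m_1+\varphi\,(\dot m_1+sa\,m_0),\\
\partial_sm_1&=\dot\varphi\,m_0+\varphi\,\dot m_0 .
\end{align*}
We also have $\Delta_2=-\dot\varphi\sin\theta+\varphi\cos\theta$ and $\dot\Delta_2=a\sin\theta$. Together these give
\[
J'(s)=\int_0^\pi\frac d{d\theta}\big[\sin\theta\;\varphi\,m_1+s\Delta_2\,\varphi\,m_0\big]\,d\theta=0 .
\]
In polar coordinates the integral in the assertion equals $-J(0)$. It therefore equals
\[
-J(1)=-\int_0^\pi\sin\theta\;m_2(z(\theta),\theta)\,d\theta\ge0 .\qedhere
\]
\end{proof}

\subsection{From Weighted Integrals to Positivity}

Let $D\subset\R^2$ be bounded, open and convex. Let $g$ be holomorphic on $T_D$ and positive on $D$. Assume that $g(z+i\xi)=O(e^{-\epsilon|\xi|^2})$, locally uniformly in $z$. Put
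\[
H(z,\theta)=\int_\R|\tau|\,g(z+i\tau e_\theta)\,d\tau .
\]
Integration by parts shows that $\partial_eH=i\int\operatorname{sgn}(\tau)\,g(z+i\tau e_\theta)\,d\tau$, and that
\begin{equation}\label{eq:H}
\partial_e^2H=-2g(z),\qquad\partial_nH=-\partial_\theta(\partial_eH).
\end{equation}
Here $\partial_\theta$ also acts on the direction of $\partial_e$. In particular, $H(\cdot,\theta)$ is concave on each chord of direction $e_\theta$.

\begin{proposition}\label{prop:index}
Assume the following.
\begin{enumerate}
\item[(a)] On every chord of $D$ of direction $e_\theta$, the supremum of $H(\cdot,\theta)$ is nonnegative.
\item[(b)] There are a smooth function $\sigma$ on $D$ with positive definite Hessian, tending to $\infty$ at $\partial D$, and a level $L>\min\sigma$, such that $H(z,\theta)>0$ whenever $e_\theta$ is tangent to $\{\sigma=L\}$ at $z$.
\end{enumerate}
Then $\int_{\R^2}g(z_*+i\xi)\,d\xi\ge0$ for $z_*\in D$.
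\end{proposition}

\begin{proof}
\emph{Choice of the envelope.} Fix $\eta>0$ and put $D'=\{\sigma\le L\}$. On each chord, the set $\{H>-\eta\}$ is a nonempty open interval. On lines that are tangent or almost tangent to $D'$, it contains the minimizer of $\sigma$. By a partition of unity on the space of lines, we can choose a point $un_\theta+c(u,\theta)e_\theta$ of this interval that depends smoothly on the line. On tangent lines of $D'$ we take the point of contact.

The tangent lines of $D'$ form two solutions of $\dot u=-c(u,\theta)$. The solutions between them therefore exist for all $\theta$. The quantity $u(0)+u(\pi)$ has opposite signs on the two boundary solutions, so it vanishes on some solution. This gives a closed envelope $z:[0,\pi]\to D$ along which $H>-\eta$.

\emph{Moving the center.} With the notation \eqref{eq:env}, put
\[
J(s)=\int_0^\pi H(z_s,\theta)\,d\theta .
\]
Then $J(0)$ is the integral in the assertion, and $J(1)\ge-\pi\eta$. By \eqref{eq:H},
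\[
\partial_sH(z_s,\theta)=-\frac d{d\theta}\big[\varphi\,\partial_eH\big]+2g(z_s)\det(\partial_sz_s,\partial_\theta z_s).
\]
The bracket is $\pi$-periodic. Hence
\[
J(1)-J(0)=2\int_Dg(y)\operatorname{ind}(z,y)\,dy,
\]
where $\operatorname{ind}(z,y)$ is the winding number of the envelope around $y$.

\emph{The sign of the index.} Let $y$ lie off the curve and put $\varphi_y=\ip{z-y}{n_\theta}$. Then $z-y=-\dot\varphi_ye_\theta+\varphi_yn_\theta$, so the zeros of $\varphi_y$ are simple. Since $\varphi_y(\theta+\pi)=-\varphi_y(\theta)$, the number $n$ of zeros in $[0,\pi)$ is at least $1$.

At each zero, the vector $(-\dot\varphi_y,\varphi_y)$ crosses the first axis clockwise. It therefore turns by $-n\pi$ over $[0,\pi]$, while the frame $(e_\theta,n_\theta)$ turns by $\pi$. Thus
\[
\operatorname{ind}(z,y)=(1-n)/2\le0 .
\]
We conclude that $J(0)\ge J(1)\ge-\pi\eta$, and $\eta$ was arbitrary.
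\end{proof}

\begin{proposition}\label{prop:low}
Let $k\in\{2,3\}$. Then $Z(S)\ge0$ for every regular $S$ of order $(k-1)/2$ on a subset of $\R^k$.
\end{proposition}

\begin{proof}
\emph{The case $k=3$.} Let $D$ be the projection of $C$ to the first two coordinates, and put
\[
g(z)=\int_\R G(z,y+i\tau)\,d\tau,\qquad\sigma(z)=\min_yS(z,y).
\]
In the first formula $y$ is any number with $(\Re z,y)\in C$. The function $g$ is holomorphic on $T_D$, and it is positive on $D$ by Lemma~\ref{lem:one}.

The number $H(z,\theta)$ is the weighted integral of $G$ over the plane lying above the line through $z$ with direction $e_\theta$. So (a) is Proposition~\ref{prop:planes}. If this line is tangent to $\{\sigma=L\}$ at $z$, then the minimizer of $S$ on the plane lies above $z$, and $S$ has the value $L$ there. For large $L$ this forces $\rho$ to be small at the minimizer, so (b) follows from Lemma~\ref{lem:clt}(i). Proposition~\ref{prop:index} gives $Z(S)\ge0$.

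\emph{The case $k=2$.} Take $g=G$ and $\sigma=S$. Again (b) follows from Lemma~\ref{lem:clt}(i). To prove (a), restrict $S$ to a line with chord $(a_0,a_1)$, and write $S(t)$ and $H(t)$ for the restrictions. Set $q(t)=(t-a_0)(a_1-t)$ and
\[
\tilde S(y,t)=S(t)-\tfrac12\log q(t)+\frac{y^2}{q(t)},\qquad(y,t)\in\R\times(a_0,a_1).
\]
The last term is a positive combination of $y^2/(t-a_0)$ and $y^2/(a_1-t)$, both of order $0$. So $\tilde S$ is of order $1$. Moreover,
\[
\int_\R e^{\tilde S(i\tau,t)}\,d\tau=\sqrt\pi\,G(t).
\]

Regularize $\tilde S$ by \eqref{eq:reg} with $x=0$. Let $H_\epsilon(t)$ be the weighted integral of Proposition~\ref{prop:planes} for the regularized function, at a point with second coordinate $t$. It is concave in $t$ and nonnegative somewhere.

The regularization multiplies the integrand by a factor that is bounded and tends to $1$. The original integrand is integrable, by \eqref{eq:gauss} and because $\Re(1/q(t+i\tau))\ge c/(1+\tau^2)$. Hence $H_\epsilon\to\sqrt\pi H$ pointwise.

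By \eqref{eq:H} and the exponential blow-up of $G$, the concave function $H$ tends to $-\infty$ at both ends of the chord. The maxima of the concave functions $H_\epsilon$ therefore converge to $\sqrt\pi\max H$. This proves (a), and Proposition~\ref{prop:index} applies.
\end{proof}

\section{Necessity and Markovian Projection}\label{sec:last}

\subsection{The Lower Bound}

\begin{proposition}\label{prop:nec}
On the real symmetric $k\times k$ matrices let $\alpha=E_{11}$, $b=\delta\alpha$, $B=0$ and $x=I-E_{11}$. If the observation $(X_{11},\dots,X_{1k})$ at time $1$ is realizable, then $\delta\ge k-1$.
\end{proposition}

\begin{proof}
Write $z=(z_1,z')$. By \eqref{eq:rankone},
\[
S(z)=-\frac\delta2\log(1+2z_1)+\frac{|z'|^2}{2(1+2z_1)}.
\]
Let $(Y_1,Y')$ have the transform $e^S$ near $0$. Then $\mathbb EY_1=\delta$ and $\mathbb E|Y'|^2=k-1$.

A Laplace transform of a positive measure converges along a real ray as far as it continues analytically. Hence, for all $a\in\R^{k-1}$ and $\lambda>0$,
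\[
\mathbb E\,e^{-\lambda(Y_1-2\ip a{Y'}+|a|^2)}=(1+2\lambda)^{-\delta/2}\exp\Big(-\frac{\lambda|a|^2}{1+2\lambda}\Big)\le1 .
\]
It follows that $Y_1\ge2\ip a{Y'}-|a|^2$ almost surely. Taking the supremum over rational $a$ gives $Y_1\ge|Y'|^2$, and so $\delta\ge k-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:mimic}}\label{sec:mimic}

Put $L_t(u)=e^{-\phi(t,u)-\ip{\psi(t,u)}x}$. By Theorem~\ref{th:main}, for each $h\in V$ the function
\[
(z,\lambda)\mapsto L_t(\pi^\top z+\lambda h)
\]
is the transform of a random vector $(Y,\xi_h)$. The law $\mu_t$ of $Y$ does not depend on $h$. The function $m_h(y)=\mathbb E[\xi_h\mid Y=y]$ satisfies
\[
\int e^{-\ip zy}m_h(y)\,\mu_t(dy)=-\partial_hL_t(\pi^\top z).
\]
By uniqueness of Laplace transforms, $m_h=\ip h{M(t,\cdot)}$ for a $V$-valued function $M(t,\cdot)$. The transforms are continuous in $t$. So $\mu_t$ is weakly continuous, and $M$ can be chosen jointly measurable.

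Let $h\in K$ and $\lambda\ge0$. The function $\psi$ does not depend on $b$. By \cite[Theorem 2.17]{ckmt}, $\psi(t,\lambda h)$ therefore exists and lies in $K$. Thus $L_t(\lambda h)\le1$ for all $\lambda\ge0$, which forces $\xi_h\ge0$. Letting $h$ run through a countable dense subset of $K$ shows that $M$ takes values in $K$ almost everywhere. Consequently the matrix $a$ is positive semidefinite, and
\[
\int|M|\,d\mu_t\le\int\ip eM\,d\mu_t=-\partial_eL_t(0)
\]
is bounded for $t\le T$.

The flow property $L_{t+s}(u)=e^{-\phi(s,u)}L_t(\psi(s,u))$ implies
\[
\partial_tL_t=-\ip buL_t+\ip{R(u)}{\nabla L_t}.
\]
At $u=\pi^\top z$ this becomes
\[
\partial_t\int e^{-\ip zy}\,d\mu_t=\int e^{-\ip zy}\Big(\tfrac12\ip z{az}-\ip z{\pi(b+BM)}\Big)\,d\mu_t .
\]
After integration in $t$, both sides are holomorphic in a strip around $i\R^k$, so the identity holds for all imaginary $z$. By Fourier inversion, $(\mu_t)$ is a weak solution of the Fokker--Planck equation with drift $\pi(b+BM)$ and covariance $a$.

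We now use the superposition principle \cite[Theorem 2.5]{trev}. It states that a weakly continuous probability solution of a Fokker--Planck equation, whose coefficients are integrable against $\mu_t\,dt$, is the flow of marginals of a solution of the associated martingale problem. That solution is the required process $Y$.\qed

\end{document}
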